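# Regular separability of context-free languages from VASS languages is decidable

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that it is decidable whether a context-free language and the reachability language of a vector addition system with states (VASS) can be separated by a regular language. The same holds for a pushdown VASS against a VASS. Both results follow from a structure theorem: inseparability from a VASS language is always witnessed by a single pattern $u_0x_1^{n_1}u_1\cdots x_m^{n_m}u_m$, pumped at different positive rates in the two languages. The proof does not use a KLM decomposition, and it gives a short new proof of decidability for two VASS. We also show that separating a pushdown automaton with integer counters from a Parikh automaton is coNP-complete.

## 1. Introduction

Languages $L$ and $K$ are *separable* if some regular language contains $L$ and is disjoint from $K$.

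A *VASS* is a finite automaton whose transitions carry a letter or $\varepsilon$, and a counter update in $\mathbb Z^d$. An accepting computation leads from the initial to the final state, with counters that start at $0$, stay in $\mathbb N^d$ and end at $0$. In a *$\mathbb Z$-VASS* the counters may become negative. Every $\mathbb Z$-VASS language is a VASS language, and $\mathbb Z$-VASS are equivalent to Parikh automata under logspace translations [2]. *Pushdown* VASS and $\mathbb Z$-VASS also have a stack.

### Previous results

Separability is undecidable for two context-free languages [18], and even for two one-counter automata [6].

For two Parikh automata it is decidable by Clemente, Czerwiński, Lasota and Paperman [4], and coNP-complete by Rojas Collins, Köcher and Zetzsche [17]. Czerwiński and Zetzsche [7] proved decidability for a VASS against several subclasses of VASS. Keskin and Meyer [11] then proved that the problem for two VASS is decidable and Ackermann-complete.

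The case of a context-free language against a VASS remained open. Orlikowski and Zetzsche [16] (November 2026) list it first among three remaining challenges on regular separability. They observe that it generalizes the case of two VASS. The corresponding intersection problem is pushdown VASS reachability, which Guttenberg, Keskin and Meyer [9] recently proved decidable.

### New results

**Theorem 1.** *Separability of a context-free language from a VASS language is decidable. So is separability of a pushdown VASS language from a VASS language.*

*More generally, separability of $L$ from a VASS language is decidable if $L$ is given by an effective amalgamation system, together with an algorithm that decides $L\cap R=\emptyset$ for regular $R$.*

Amalgamation systems are defined in Section 3. They include context-free grammars, VASS and pushdown VASS. The context-free case of Theorem 1 uses VASS reachability [15] as a black box and does not depend on [9] or [11].

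A *pattern* is a tuple of words $P=(u_0,x_1,u_1,\dots,x_m,u_m)$, and the $x_l$ are its *loops*. For $n\in\mathbb N^m$ put
$$P(n)=u_0x_1^{n_1}u_1\cdots x_m^{n_m}u_m .$$
A *witness* for $(L,K)$ consists of a pattern $P$, vectors $a,b\in\mathbb N_{>0}^m$ and a vector $e\in\mathbb Z^m$ such that
$$P(Na+e)\in L\quad\text{and}\quad P(Nb+e)\in K\qquad\text{for all }N\ge1 .$$
A statement $P(n)\in L$ always includes the requirement $n\geq0$.

**Theorem 2.** *Let $L$ be an amalgamation language and $K$ a VASS language. Then $L$ and $K$ are inseparable if and only if $(L,K)$ has a witness.*

In particular, inseparable $L$ and $K$ stay inseparable inside some bounded language $u_0x_1^*u_1\cdots x_m^*u_m$.

Valence automata over graph monoids [19] describe storage mechanisms built from stacks and counters by finite graphs. In this framework we determine exactly when separability is decidable, in terms of emptiness.

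**Corollary 3.** *Fix graphs $H_1$ and $H_2$. Separability of a valence automaton over $H_1$ from one over $H_2$ is decidable if and only if emptiness is decidable for both graphs and at least one of them is a clique.*

Finally, the coNP bound of [17] survives the addition of a stack on one side.

**Theorem 4.** *Separability of a pushdown $\mathbb Z$-VASS from a $\mathbb Z$-VASS, with updates in binary, is coNP-complete. So is separability of a context-free grammar from a Parikh automaton.*

### Method and credit

The proof of Theorem 2 has three parts.

1. In any amalgamation system, the counter effects of the words that can be pumped at a given place form a finitely generated cone (Lemma 10).
2. We factor indistinguishable words of $L$ and $K$ into segments of least possible dimension. Minimality forces the VASS to move through the *interior* of one of these cones in every segment.
3. This slack lets the VASS follow the loops offered by $L$, at other rates, without its counters becoming negative (Lemma 11).

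We build on several known ideas. Amalgamation systems are due to Anand, Schmitz, Schütze and Zetzsche [1], following run orders such as that of [13]. Ranking by dimension comes from Leroux and Schmitz [14], and cones of effects were used for separability in [7]. Lemma 11 is a relative of Lambert's iteration lemma [12]. Congruences are handled as in [3, 5, 17], and the use of flows with equal support in Section 7 comes from [17].

## 2. Preliminaries

We write $v(j)$ for the $j$-th coordinate of a vector $v$, and say that $v$ *touches* $j$ if $v(j)\ne0$. For a finite list $A$ of vectors, $A^*$ is the set of its nonnegative integer combinations, and $\operatorname{cone}(A)$ is the set of its nonnegative rational combinations. We use three standard facts.

* The set $\operatorname{cone}(A)$ is defined by finitely many inequalities $u\cdot v\ge0$ with $u$ integral.
* Suppose $A$ lies in a subspace $V$, and $v$ is interior to $\operatorname{cone}(A)$ relative to $V$. Then $A$ spans $V$, and $v$ is a combination of $A$ with all coefficients positive. (Subtract a small multiple of the sum of $A$ from $v$.)
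* Every subgroup $G\le\mathbb Z^r$ satisfies $\bigcap_{n\ge1}(G+n\mathbb Z^r)=G$.

Given a morphism $\varphi\colon\Sigma^*\to\mathbb Z^d$, we call $\varphi(w)$ the *effect* of $w$. The map $n\mapsto\varphi(P(n))$ is affine. We extend it to all $n\in\mathbb Z^m$.

The following reduction is standard [4, 7].

**Lemma 5.** *Let $\eta$ be a morphism of free monoids and $R$ a regular language. Then $\eta(X\cap R)$ is separable from $Y$ if and only if $X$ is separable from $\eta^{-1}(Y)\cap R$.*

*Proof.* If $S$ separates the first pair, then the union of $\eta^{-1}(S)$ and the complement of $R$ separates the second. If $S$ separates the second pair, then $\eta(S\cap R)$ separates the first. ∎

Write $u\equiv_n v$ if $u$ and $v$ have the same image under every morphism into a monoid with at most $n$ elements. This congruence has finitely many classes, all regular. Every regular language is a union of classes for all large $n$.

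Powers in a finite monoid are ultimately periodic. Hence, for any $P$, any $a,b>0$, any $e$ and any $n$, there is an $N_0\geq1$ such that
$$P(Na+e)\equiv_nP(Nb+e)\quad\text{for all positive multiples $N$ of $N_0$.}\tag{1}$$
So **a witness implies inseparability**, for arbitrary languages.

For sequences of words $y=(y^{(k)})_{k\ge1}$ and $z=(z^{(k)})_{k\ge1}$, write $y\approx z$ if for every $n$ we have $y^{(k)}\equiv_n z^{(k)}$ for all large $k$. Equivalently, each regular language distinguishes $y^{(k)}$ from $z^{(k)}$ for only finitely many $k$. Sequences are concatenated termwise.

**Lemma 6.**

*(a) If $L$ and $K$ are inseparable, there are sequences $y$ in $L$ and $z$ in $K$ with $y\approx z$.*

*(b) If $y_1\cdots y_r\approx z$, then $z=z_1\cdots z_r$ for some sequences $z_i\approx y_i$.*

*Proof.* (a) For each $k$, some $\equiv_k$-class meets both languages. Otherwise the union of the classes meeting $L$ would be a separator.

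(b) For fixed $n$ there are finitely many products of $r$ classes of $\equiv_n$, and each is regular. So for large $k$, the word $z^{(k)}$ lies in the product of the $\equiv_n$-classes of $y_1^{(k)},\dots,y_r^{(k)}$. Factor $z^{(k)}$ using the largest $n\le k$ for which this holds. It always holds for $n=1$. ∎

## 3. Amalgamation systems

Our definition is a variant of the one in [1]. Lemmas 7 and 8 are in substance from [1] as well, and we prove them for our variant. We abbreviate well-quasi-order to wqo.

An *amalgamation system* over $\Sigma$ has a set of *runs*. A run $\rho$ has positions $1,\dots,|\rho|$, each labelled by a letter or by $\varepsilon$. The labels spell a word $w(\rho)$.

For runs $\rho$ and $\sigma$, the system specifies a set of *embeddings* $f\colon\rho\to\sigma$. These are strictly increasing, label-preserving maps on positions. Put $f(0)=0$ and $f(|\rho|+1)=|\sigma|+1$. For $0\le t\le|\rho|$, the *gap* $f[t]\in\Sigma^*$ is the word on the positions strictly between $f(t)$ and $f(t+1)$. We require three axioms.

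* **(A1)** Identities and compositions of embeddings are embeddings.
* **(A2)** Let $\rho_1,\rho_2,\dots$ be runs whose positions are decorated by elements of some wqo. Then there are $k<l$ and an embedding $\rho_k\to\rho_l$ that maps each position to one with a greater or equal decoration.
* **(A3)** For embeddings $f\colon\rho\to\sigma$ and $g\colon\rho\to\tau$, there is an embedding $h$ of $\rho$ into some run such that $h[t]\in\{f[t]g[t],\ g[t]f[t]\}$ for all $t$.

The words $w(\rho)$ form an *amalgamation language*. The system is *effective* if runs are finite objects with computable labels, and we are given an algorithm that enumerates all embeddings together with their source and target.

By (A1) and (A2), every infinite sequence of runs has an infinite subsequence in which each run embeds into all later ones. Every finite language has an amalgamation system: take its words as runs, with only the identity embeddings.

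**Lemma 7.** *Let $\mathcal N$ be a finite set of nonterminals. For each $A\in\mathcal N$, let $L_A$ be an amalgamation language over $\mathcal N\cup\Sigma$. Then the grammar with productions $A\to\alpha$, for $\alpha\in L_A$, generates an amalgamation language. The construction preserves effectiveness.*

*Proof.* An *$A$-tree* consists of a run for $L_A$, called its root run, with a $B$-tree attached at each position labelled by a nonterminal $B$. The new runs are the trees for the start symbol.

To list the positions of a tree, take those of its root run. Replace each nonterminal position by the positions of its attached tree, enclosed in a pair of brackets. Enclose the whole list in another pair. All brackets are positions labelled $\varepsilon$.

An embedding of an $A$-tree $T$ into a tree $T'$ consists of:

* an $A$-subtree $T''$ of $T'$;
* an embedding $f$ of the root run of $T$ into that of $T''$;
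* recursively, for each nonterminal position $p$, an embedding of the tree at $p$ into the tree at $f(p)$.

It induces a map on positions, and (A1) holds.

There are two kinds of gaps. The first kind is the left or right word of a context $A\Rightarrow^*xAy$ inserted above a node. The second kind is a gap of one of the embeddings $f$, with its nonterminals expanded. For (A3), at every node we stack the two contexts, which gives gaps $x_1x_2$ and $y_2y_1$. We also amalgamate the two root runs, keeping the trees attached to nonterminals in their gaps.

For (A2) we use Nash-Williams' minimal bad sequence argument. Suppose there is a bad sequence of decorated trees, and choose one whose terms are successively of minimal size. Then the immediate subtrees of its terms form a wqo. Pass to a subsequence with a common root nonterminal, on which the decorations of the outer brackets increase. Decorate each nonterminal position of each root run with its attached tree and the decorations of its brackets. The other positions keep their decorations. Now (A2) for the root runs embeds one tree into a later one, a contradiction. ∎

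A *VASS transducer* $\mathcal T$ is a VASS whose transitions also output a letter or $\varepsilon$. We write $\mathcal T(L)$ for the set of outputs of accepting computations with input in $L$.

**Lemma 8.** *If $L$ is an amalgamation language, then so is $\mathcal T(L)$. The construction preserves effectiveness.*

*Proof.* Add to every state an idle self-loop with no input, output or update.

A new run is a triple $(\rho,\theta,\iota)$. Here $\rho$ is a run for $L$, $\theta$ is an accepting computation of $\mathcal T$, and $\iota$ maps the positions of $\rho$ strictly increasingly to those of $\theta$. The transition at $\iota(p)$ must read the label of $p$, and all other transitions must read $\varepsilon$. The positions of the new run are those of $\theta$, labelled by their outputs. Cutting $\theta$ after each $\iota(p)$ divides it into blocks $1,\dots,|\rho|+1$.

An embedding into $(\rho',\theta',\iota')$ is a strictly increasing, transition-preserving map $F$ with two properties:

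* the counter vector before $F(q)$ is at least the one before $q$, for each position $q$;
* for some embedding $f\colon\rho\to\rho'$ we have $F\iota=\iota'f$, and $F$ maps each block $p$ into block $f(p)$.

(A1) is clear. For (A2), label each position of $\theta$ by its transition, its counter vector and its decoration. By the lemmas of Dickson and Higman, blocks form a wqo. This remains true if final positions must be matched. Pass to a subsequence on which the last blocks increase. Then decorate position $p$ of $\rho$ by block $p$, and apply (A2) for $L$.

For (A3), take embeddings $F_1,F_2$ of $(\rho,\theta,\iota)$, with underlying embeddings $f_1,f_2$. Let $h$ amalgamate $f_1$ and $f_2$. Let $c_q$ be the counter vector of $\theta$ after $q$ transitions.

The transitions in gap $q$ of $F_\nu$ form a cycle on the control state. This cycle leads from $c_q+\delta_{\nu,q}$ to $c_q+\delta_{\nu,q+1}$, where all $\delta_{\nu,q}\ge0$ and $\delta_{\nu,0}=\delta_{\nu,|\theta|+1}=0$. By monotonicity, the two cycles can be executed in either order, from $c_q+\delta_{1,q}+\delta_{2,q}$ to $c_q+\delta_{1,q+1}+\delta_{2,q+1}$. So inserting both cycles at every $q$ gives an accepting computation.

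Put $\iota(0)=0$. Only the cycles at the places $q=\iota(t)$ read input, namely $f_1[t]$ and $f_2[t]$. At these places choose the order that reads $h[t]$, and insert idle transitions for the $\varepsilon$-positions in gap $t$ of $h$. This gives the required run and embedding. ∎

Context-free languages arise from finite ones by Lemma 7. VASS languages have the form $\mathcal T(\{\varepsilon\})$. Pushdown VASS languages have the form $\mathcal T(C)$, where $C$ is the context-free language of transition sequences that respect the states and the stack. So all three have effective amalgamation systems.

Call $S\subseteq\mathbb N$ *rich* if it contains a positive multiple of every positive integer. We identify unary languages with subsets of $\mathbb N$.

**Lemma 9.** *For a unary amalgamation language $S$, the following are equivalent.*

*(a) $S$ is rich.*

*(b) There are finitely many embeddings $\rho\to\sigma_i$ of one run $\rho$ such that the gcd of the numbers $|w(\sigma_i)|-|w(\rho)|$ is nonzero and divides $|w(\rho)|$.*

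*(c) $S$ contains all positive multiples of some positive integer.*

*Proof.* Assume (a). For each $k$, take a run whose word length is a positive multiple of $k!$. Pass to a subsequence, with lengths $N_0,N_1,\dots$, whose first run embeds into all the others. The gcd $g$ of the numbers $N_k-N_0$ is nonzero, and is already the gcd of finitely many of them. It divides $N_k$ for large $k$, so it divides $N_0$. This is (b).

Assume (b), with gcd $g$. By (A3), $S$ contains $|w(\rho)|$ plus any nonnegative integer combination of the differences. So $S$ contains all large multiples of $g$, which gives (c). Clearly (c) implies (a). ∎

For a language $L$, define
$$S_L(P,a,e)=\{N\in\mathbb N: P(Na+e)\in L\}.$$
This is an image of $L$ under a VASS transducer. The transducer guesses and outputs $N$, loads $m$ counters with $Na+e$, and counts them down while reading the pattern. So Lemma 9 applies to $S_L(P,a,e)$ whenever $L$ is an amalgamation language.

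## 4. Two lemmas

### 4.1 Loop effects are finitely generated

Fix an amalgamation system, a morphism $\varphi$ into $\mathbb Z^d$, and a run $\rho$.

A *pump* is a pair of embeddings $f\colon\rho\to\sigma$ and $g\colon\sigma\to\tau$. For $0\le t\le|\rho|$, its *$t$-loops* are the gaps $g[p]$ with $f(t)\le p<f(t+1)$.

For $N\ge1$ we can amalgamate $N$ copies of $g$ and compose with $f$. The result is an embedding of $\rho$ whose $t$-th gap arises from $f[t]$ by inserting the $N$-th power of each $t$-loop at a fixed place. We call it the *$N$-th iterate* of the pump.

**Lemma 10.** *There are a finite set $\Pi$ of pumps and a finite set $F\subseteq\mathbb Z^d$ with the following property. Let $A_t$ list the effects of the $t$-loops of the pumps in $\Pi$. Then for every embedding $f$ of $\rho$, every factor of $f[t]$ has its effect in $F+A_t^*$.*

*Proof.* We treat each $t$ separately and take unions.

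A *window* is a triple $(\sigma,f,J)$, where $f\colon\rho\to\sigma$ and $J$ is a nonempty interval of positions strictly between $f(t)$ and $f(t+1)$. Its effect $\varphi(J)$ is that of the word on $J$. A *loop window* is a window $(\tau,gf,J)$ in which $J$ is the set of positions of a $t$-loop of a pump $(f,g)$.

Write $(\sigma,f,J)\preceq(\sigma',f',J')$ if some embedding $g\colon\sigma\to\sigma'$ satisfies
$$gf=f',\qquad g(\min J)=\min J',\qquad g(\max J)=\max J'.$$
These conditions can be enforced by decorating positions with finitely many colours. So $\preceq$ is a wqo, by (A1) and (A2).

In this situation, the word on $J'$ arises from the word on $J$ by inserting the gaps $g[p]$ with $\min J\le p<\max J$. These are $t$-loops of the pump $(f,g)$, and each occupies fewer than $|J'|$ positions. Hence
$$\varphi(J')=\varphi(J)+\bigl(\text{a sum of effects of loop windows with fewer than $|J'|$ positions}\bigr).\tag{2}$$

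Choose a finite basis of the set of loop windows. For each basis element, put into $\Pi$ a pump that produces it. By (2) and induction on the number of positions, every loop window has its effect in $A_t^*$.

Now let $F$ consist of $0$ and the effects of a finite basis of the set of all windows. One more application of (2) proves the lemma. ∎

### 4.2 Staircases

A *round* of a finite list $A$ is a permutation of $A$.

**Lemma 11.** *Let $A_0,\dots,A_n$ be finite lists of vectors in a subspace $V\subseteq\mathbb Q^d$. Let $r_0,\dots,r_{n+1}\in\mathbb Q_{\ge0}^d$ satisfy $r_{t+1}-r_t\in\operatorname{cone}(A_t)$ for all $t$. Suppose that for some $t=t^*$ this difference is interior to the cone, relative to $V$. Then the following holds for all large $M$.*

*Let the sequence $v_1,\dots,v_m$ consist of $M$ rounds of $A_0$, then $M$ rounds of $A_1$, and so on. Assume the* sign condition*:*

* *if $r_0(j)=0$, then the first $v_l$ touching $j$, if any, has $v_l(j)>0$;*
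* *if $r_{n+1}(j)=0$, then the last $v_l$ touching $j$, if any, has $v_l(j)<0$.*

*Then there are positive rationals $b_1,\dots,b_m$ such that the points $p_l=r_0+b_1v_1+\dots+b_lv_l$ satisfy $p_m=r_{n+1}$. Moreover, for all $0\le l\le m$ and all $j$, we have $p_l(j)>0$ or one of the following:*

* *(F) $r_0(j)=0$ and none of $v_1,\dots,v_l$ touches $j$;*
* *(B) $r_{n+1}(j)=0$ and none of $v_{l+1},\dots,v_m$ touches $j$.*

*Proof.* Fix the order of the first and of the last round of every $A_t$. There are finitely many choices, and the sign condition depends only on this choice. So it suffices to find a threshold for $M$ for each choice. The points $p'$ and $p''$ below will not depend on $M$ or on the order of the other rounds.

We choose coefficients from left to right. Call $j$ *awake* if $r_0(j)>0$ or some vector already processed touches $j$. We keep all awake coordinates positive. The other coordinates satisfy (F).

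A round can always be processed while moving arbitrarily little. Indeed, we take each coefficient small enough to keep the awake coordinates positive, and a coordinate that wakes up becomes positive by the sign condition.

*Claim.* For each $t\le t^*$, there are points arbitrarily close to $r_t$ that can be reached, for all large $M$, by processing all rounds of $A_0,\dots,A_{t-1}$.

For $t=0$ take $r_0$. Assume the claim for some $t<t^*$, and fix a small rational $\lambda>0$. After the first round of $A_t$ we can be at a point $p'$ as close to $r_t$ as we wish. So we may assume
$$p'(j)>(1-\lambda)\,r_t(j)\quad\text{for all awake } j.$$
This follows from closeness if $r_t(j)>0$, and from $p'(j)>0$ otherwise. Since $r_{t+1}\geq0$, the point $p'+(1-\lambda)(r_{t+1}-r_t)$ is positive in all awake coordinates. For small $\epsilon>0$, so is
$$p''=p'+(1-\lambda)(r_{t+1}-r_t)+\epsilon\sum_{v\in A_t}v .$$
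The point $p''$ can be made arbitrarily close to $r_{t+1}$.

The vector $p''-p'$ is a combination of $A_t$ with positive coefficients. Divide these evenly among the remaining $M-1$ rounds. No new coordinate wakes up. Whatever the order within the rounds, all partial sums stay within $O(1/M)$ of the line segment from $p'$ to $p''$. So for large $M$ the awake coordinates stay positive. This proves the claim.

Now continue through the first round of $A_{t^*}$, reaching a point $p'$ near $r_{t^*}$. Symmetrically, work backwards from $r_{n+1}$ through the last round of $A_{t^*}$, reaching a point $p''$ near $r_{t^*+1}$. In this part (B) takes the role of (F).

The difference $p''-p'$ lies in $V$ and is close to $r_{t^*+1}-r_{t^*}$. So it is interior to $\operatorname{cone}(A_{t^*})$, and hence a combination of $A_{t^*}$ with positive coefficients. Divide these evenly among the $M-2$ middle rounds.

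A coordinate touched by $A_{t^*}$ is positive at $p'$ and at $p''$, so for large $M$ it is positive throughout these rounds. Any other coordinate vanishes on $V$, because $A_{t^*}$ spans $V$. Such a coordinate is constant, so it is positive or satisfies (F). ∎

## 5. Proof of Theorem 2

By (1), only the existence of a witness needs proof.

Let $\Gamma$ be the set of transitions of a VASS for $K$. Let $\eta$ and $\varphi\colon\Gamma^*\to\mathbb Z^d$ be the morphisms that give labels and updates. Let $R\subseteq\Gamma^*$ be the regular set of paths from the initial to the final state. Put
$$D=\{w\in\Gamma^*:\ \varphi(w)=0\text{ and }\varphi(u)\ge0\text{ for every prefix $u$ of $w$}\}.$$
Then $K=\eta(D\cap R)$.

By Lemmas 5 and 8, $\eta^{-1}(L)\cap R$ is an amalgamation language that is inseparable from $D$. Suppose this pair has a witness. By (1), after multiplying $a$ and $b$ by a suitable integer, the words $P(Nb+e)$ lie in $R$ too. Applying $\eta$ then gives a witness for $(L,K)$.

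So we may assume that $L\subseteq\Gamma^*$ and $K=D$.

### Step 1. A factorization of least rank

Let $V\subseteq\mathbb Q^d$ be a subspace. A sequence of words is *$V$-bounded* if the effects of all prefixes of all its terms lie in finitely many cosets of $V$.

For a fixed finite set of cosets, this is a regular condition on words. So $V$-boundedness is invariant under $\approx$. It also passes to sequences of factors. A sequence that is both $V$-bounded and $W$-bounded is $(V\cap W)$-bounded.

A *frame* consists of subspaces $V_1,\dots,V_s$ and $V_i$-bounded sequences $y_i\approx z_i$ such that
$$y_1^{(k)}\cdots y_s^{(k)}\in L\quad\text{and}\quad z_1^{(k)}\cdots z_s^{(k)}\in D\qquad\text{for all }k.$$
We call the $s$ factors *segments*. The *rank* of the frame is $(n_d,\dots,n_0)$, where $n_\delta$ is the number of indices $i$ with $\dim V_i=\delta$.

Lemma 6(a) provides a frame with $s=1$ and $V_1=\mathbb Q^d$. **Fix a frame of lexicographically least rank.**

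We shall pass to subsequences several times, which does not change the rank. To *stabilize* an integer sequence that is bounded below means to pass to a subsequence on which it is constant or strictly increasing.

For $0\le i\le s$, put $c_i^{(k)}=\varphi(z_1^{(k)}\cdots z_i^{(k)})\in\mathbb N^d$, and stabilize all coordinates. Let $I$ be the set of pairs $(i,j)$ for which $c_i^{(k)}(j)$ is constant. Call that constant $c_{i,j}$, and let $c\in\mathbb Z^I$ be the vector of these constants. The set $I$ contains all pairs $(0,j)$ and $(s,j)$, with constant $0$.

For a word $w$ divided into segments $w_1,\dots,w_s$, define
$$\Psi(w)=\bigl(\varphi(w_1\cdots w_i)(j)\bigr)_{(i,j)\in I}.$$
A finite automaton can compute effects modulo $q$. Hence, for every $q\ge1$,
$$\Psi\bigl(y_1^{(k)}\cdots y_s^{(k)}\bigr)\equiv c\pmod q\qquad\text{for all large }k.\tag{3}$$

### Step 2. Guards

Consider a segment $i$ and a counter $j$ with $(i-1,j)\in I$. Call a word *safe* for this pair if counter $j$, started at $c_{i-1,j}$, stays nonnegative along it. The *forward guard* for $j$ in $y_i^{(k)}$ is the longest safe prefix.

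Symmetrically, if $(i,j)\in I$, call a word safe if each of its suffixes $u$ satisfies $c_{i,j}-\varphi(u)(j)\ge0$. The *backward guard* for $j$ in $y_i^{(k)}$ is the longest safe suffix.

Pass to a subsequence on which each guard is either always the whole segment or always a *proper* part of it. We claim:
$$\text{a proper guard for $j$ has factors $x^{(k)}$ with }|\varphi(x^{(k)})(j)|\to\infty.\tag{4}$$
Take a forward guard and a bound $B$. Consider the words along which counter $j$, started at $c_{i-1,j}$, becomes negative before it exceeds $B$. They form a regular language that contains no $z_i^{(k)}$. So it contains $y_i^{(k)}$ for only finitely many $k$. Thus, for large $k$, the counter exceeds $B$ inside a proper guard. Backward guards are symmetric, and (4) follows.

Insert distinct new letters of effect $0$, called *markers*, into $y_1^{(k)}\cdots y_s^{(k)}$. Put one at each boundary between segments. Put one at the inner end of each proper guard, within its segment. Call the result $w^{(k)}$. After passing to a subsequence, the markers always occur in the same order.

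In any word that contains each marker once, in this order, the markers delimit segments and guards. Let $L'$ be the set of such words that satisfy three conditions.

* **(L1)** Deleting the markers gives a word of $L$.
* **(L2)** The effects of the prefixes of segment $i$ lie in the finitely many cosets of $V_i$ that occur for $y_i$.
* **(L3)** Every guard is safe.

All $w^{(k)}$ lie in $L'$.

The language $L'$ is an image of $L$ under a VASS transducer. The finite control inserts the markers and checks (L2). For (L3) we use one counter per guard.

* For a forward guard, load $c_{i-1,j}$, follow the effects along the guard, and then empty the counter by $\varepsilon$-moves.
* For a backward guard, load an arbitrary value, follow the effects, and subtract $c_{i,j}$ at the end.

By Lemma 8, $L'$ has an amalgamation system. From now on, runs are runs of this system.

### Step 3. A base run and its loops

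After passing to a subsequence, there is a run $\rho$ that embeds into a run for each $w^{(k)}$. Let $\ell_1,\dots,\ell_n$ be its labels. Then
$$w^{(k)}=\gamma_0^{(k)}\ell_1\gamma_1^{(k)}\cdots\ell_n\gamma_n^{(k)},$$
where the $\gamma_t^{(k)}$ are the gaps.

Every word of $L'$ contains each marker exactly once, so no gap of any embedding contains a marker. Hence each gap index $t$ belongs to a definite segment, and lies entirely inside or entirely outside each guard. For a run $\sigma$ we write $\Psi(\sigma)$ for $\Psi(w(\sigma))$.

Take $\Pi$ and $F$ from Lemma 10. Let $G\le\mathbb Z^I$ be the group generated by the vectors $\Psi(\sigma)-\Psi(\rho)$, over all embeddings $g\colon\rho\to\sigma$. Finitely many such $g$ suffice to generate $G$. Add the corresponding pumps $(\mathrm{id},g)$ to $\Pi$.

Let $A_t$ list, with multiplicity, the effects of the $t$-loops of the enlarged set $\Pi$. The conclusion of Lemma 10 still holds. We record three facts.

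**(i)** *If $t$ belongs to segment $i$, then $A_t\subseteq V_i$.* Every power of a $t$-loop $x$ is a factor of segment $i$ of some word of $L'$. By (L2), the multiples of $\varphi(x)$ lie in finitely many cosets of $V_i$. Hence $\varphi(x)\in V_i$.

**(ii)** *A proper guard for $j$ contains an index $t$ such that some vector of $A_t$ touches $j$.* Otherwise Lemma 10 would bound the $j$-th coordinate of the effects of all factors of the guard, contradicting (4).

**(iii)** *We have $c-\Psi(\rho)\in G$.* Indeed, $\Psi(w^{(k)})-\Psi(\rho)\in G$ for all $k$. By (3), $c-\Psi(\rho)\in G+q\mathbb Z^I$ for every $q\ge1$.

### Step 4. A direction of growth for the counters

Delete the markers, and apply Lemma 6(b) to the factorization of each $y_i$ into the sequences $\gamma_t$ and the constant sequences $\ell_t$. Singleton languages are regular, so a sequence equivalent to a constant one is eventually equal to it. After dropping finitely many $k$, we obtain
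$$z_1\cdots z_s=\gamma'_0\,\ell_1\,\gamma'_1\cdots\ell_n\,\gamma'_n\qquad\text{with }\gamma'_t\approx\gamma_t .$$
Here markers are read as $\varepsilon$, and the factorization respects the segments. Let $\xi_t^{(k)}\in\mathbb N^d$ be the effect of the prefix before $\gamma_t'^{(k)}$, and put $\xi_{n+1}^{(k)}=0$.

For $t$ in segment $i$, fact (i) lets us write
$$\operatorname{cone}(A_t)=\{v\in V_i:\ u\cdot v\ge0\text{ for all }u\in U_t\},$$
where $U_t$ is a finite set of integer vectors, none of them orthogonal to $V_i$.

By Lemma 10 there is a $B\ge0$ such that $u\cdot\varphi(x)\ge-B$ for all $u\in U_t$ and all factors $x$ of all $\gamma_t^{(k)}$. This is a regular condition: an automaton stores the least value of $u\cdot\varphi$ on a suffix of the input read so far, which lies in $[-B,0]$. So, after increasing $B$,
$$u\cdot\varphi(x)\ge-B\quad\text{for all $u\in U_t$ and all factors $x$ of all }\gamma_t'^{(k)}.\tag{5}$$

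Stabilize all coordinates of the $\xi_t$, and all numbers $u\cdot\varphi(\gamma'_t)$ with $u\in U_t$. Also make each coset $\varphi(\gamma'_t)+V_i$ constant. Put
$$r_t=\xi_t^{(2)}-\xi_t^{(1)}\in\mathbb N^d,\qquad \hat c_i=c_i^{(2)}-c_i^{(1)}\in\mathbb N^d .$$
Then
$$r_{t+1}-r_t=\varphi(\gamma_t'^{(2)})-\varphi(\gamma_t'^{(1)})\in\operatorname{cone}(A_t).$$
Across segment $i$, the points $r_t$ lead from $\hat c_{i-1}$ to $\hat c_i$. Also, $\hat c_i(j)=0$ if and only if $(i,j)\in I$.

**Claim.** *Every segment $i$ contains an index $t$ such that $r_{t+1}-r_t$ is interior to $\operatorname{cone}(A_t)$, relative to $V_i$.*

Suppose this fails for segment $i$. Then for each $t$ in the segment there is a $u_t\in U_t$ with $u_t\cdot(r_{t+1}-r_t)=0$. By stabilization, $u_t\cdot\varphi(\gamma_t'^{(k)})$ equals a constant $C_t$.

Apply (5) to a prefix of $\gamma_t'^{(k)}$ and to the remaining suffix. This shows that $u_t\cdot\varphi$ lies in $[-B,\,C_t+B]$ on every prefix. So $\gamma'_t$ is $(V_i\cap u_t^\perp)$-bounded, and hence so is $\gamma_t$.

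Each $V_i\cap u_t^\perp$ is a proper subspace of $V_i$. In particular $V_i\neq\{0\}$. The constant sequences $\ell_t$ are $\{0\}$-bounded. Replacing segment $i$ by all these pieces therefore gives a frame of smaller rank. This contradiction proves the claim.

So Lemma 11 applies to each segment. Fix an $M$ that is large enough for all of them.

### Step 5. The pattern

For a pump $\pi=(\rho\to\sigma\to\tau)$ in $\Pi$, put
$$\alpha_\pi=\Psi(\sigma)-\Psi(\rho),\qquad\beta_\pi=\Psi(\tau)-\Psi(\sigma).$$
These vectors lie in $G$, and the $\beta_\pi$ generate $G$. By (iii), there are integers $e_{\pi,\mu}$ with
$$\Psi(\rho)+\sum_{\mu=1}^M\sum_{\pi\in\Pi}(\alpha_\pi+e_{\pi,\mu}\beta_\pi)=c.\tag{6}$$

Let $N$ be large. For each $\mu$, amalgamate over $\rho$ the $(N+e_{\pi,\mu})$-th iterates of all $\pi\in\Pi$. Then amalgamate the $M$ results. Each gap of the final embedding consists of $M$ groups in some order, and each group consists of the contributions of the pumps in some order.

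There are finitely many possible orders. So one choice of orders occurs for infinitely many factorials $N$. This choice defines a pattern $P$, whose loops are the loops of the pumps. The numbers $e_{\pi,\mu}$ define an offset vector $e$. Write $\mathbf 1$ for the all-ones vector. We have:

* **(P1)** $P(N\mathbf 1+e)\in L'$ for infinitely many factorials $N$.
* **(P2)** The effects of the loops of $P$ in gap $t$ form $M$ rounds of $A_t$.
* **(P3)** $\Psi(P(e))=c$, where $\Psi(P(\cdot))$ is extended affinely.

Property (P3) is equation (6), because $\Psi$ depends affinely on the effects of the gaps.

### Step 6. The rates for $D$

We first check the sign condition in segment $i$. Suppose $\hat c_{i-1}(j)=0$, so that the segment has a forward guard for $j$. Consider the first loop of the segment whose effect touches $j$, if there is one. It lies inside the guard: this is trivial if the guard is the whole segment, and follows from (ii) otherwise. Its effect on $j$ is positive, since otherwise the words in (P1) would violate (L3) for large $N$. The backward condition is symmetric.

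By (P2), Lemma 11 now gives a positive rational coefficient for every loop of $P$. Multiply all these coefficients and all $\hat c_i$ by a common denominator. We obtain a positive integer vector $b$.

We show that $P(Nb+e)$, with its markers deleted, lies in $D$ for all large $N$.

The first $i$ segments of $P(Nb+e)$ have effect $N\hat c_i$ plus the effect of the first $i$ segments of $P(e)$. By (P3),
$$\text{for $(i,j)\in I$, counter $j$ has the value $c_{i,j}$ after $i$ segments.}\tag{7}$$
In particular, the total effect is $0$.

It remains to check nonnegativity. Fix a segment $i$ and a counter $j$. Write the segment as $u_0x_1^{n_1}u_1\cdots x_m^{n_m}u_m$, and let $p_0,\dots,p_m$ be the scaled points from Lemma 11. With constants independent of $N$:

* along $u_l$, the counter is $Np_l(j)+O(1)$;
* along $x_l^{n_l}$, it is at least $N\min\{p_{l-1}(j),p_l(j)\}-O(1)$.

So for large $N$ we need only examine $u_l$ and its two neighbouring loop powers, for those $l$ that satisfy (F) or (B).

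Suppose (F) holds. Then $(i-1,j)\in I$, and by (7) the counter enters the segment with value $c_{i-1,j}$. Let $x$ be the first loop of the segment whose effect touches $j$. All positions under examination come no later than the end of the power of $x$.

Up to the end of the first copy of $x$, the set of values taken by the counter does not depend on the exponents, as long as they are positive. This part of the segment lies in the guard. By (P1) and (L3), these values are nonnegative. Later copies of $x$ give larger values, since $\varphi(x)(j)>0$.

If no loop of the segment touches $j$, then by (ii) the guard is the whole segment, and the same argument covers all of it. Case (B) is symmetric, using (7) at the end of the segment.

Finally, delete the markers from $P$. We have shown that $P(Nb+e)\in D$ for all large $N$. By (P1) and (L1), the set $S_L(P,\mathbf 1,e)$ is rich. By Lemma 9, it contains all positive multiples of some $N_0$, which we may take as large as we like. Then $(P,\,N_0\mathbf 1,\,N_0b,\,e)$ is a witness for $(L,D)$. ∎

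## 6. Decidability

**Proof of Theorem 1.** Run two searches in parallel.

The first enumerates regular languages $R$ and tests whether $L\subseteq R$ and $R\cap K=\emptyset$. The first test is decidable by assumption. The second is an instance of VASS reachability [15]. This search succeeds exactly when $L$ and $K$ are separable.

The second enumerates tuples $(P,a,b,e)$ with $a,b>0$. For each tuple it constructs effective amalgamation systems for $S_L(P,a,e)$ and $S_K(P,b,e)$. By dovetailing, it looks for the finite data of Lemma 9(b) in both systems.

If the second search succeeds, then both sets contain all positive multiples of a common integer. Scaling $a$ and $b$ by that integer gives a witness, so the languages are inseparable. Conversely, if they are inseparable, Theorem 2 gives a witness. Both sets are then rich, so the search succeeds.

This proves the general statement. Context-free and pushdown VASS languages have effective amalgamation systems, by Section 3. Emptiness of their intersection with a regular language is decidable: classically for the former, and by [9] for the latter. ∎

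**Proof of Corollary 3.** We use three known facts about valence automata over a graph $H$. A clique is a graph in which any two distinct vertices are adjacent.

1. If $H$ is a clique, the storage consists of $\mathbb N$-counters and $\mathbb Z$-counters, so the languages are effectively VASS languages [19].
2. If $H$ is not a clique, the automata effectively accept all context-free languages [10, 19].
3. Either emptiness is undecidable, or the languages are obtained effectively from regular languages by two operations: the grammar construction of Lemma 7 (algebraic extension), and adding counters. See [19] and [1, Section 5.4].

Adding counters is a special case of Lemma 8. So by facts 1 and 3, and Theorem 1, the stated conditions are sufficient.

They are also necessary. A language is empty if and only if it is separable from $\Sigma^*$. If neither graph is a clique, separability is undecidable by fact 2 and [18]. ∎

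## 7. Proof of Theorem 4

Both problems are coNP-hard, because emptiness of Parikh automata is coNP-hard (see [17]) and is the same as separability from $\Sigma^*$. The second problem is a special case of the first. We show that inseparability of a pushdown $\mathbb Z$-VASS from a $\mathbb Z$-VASS is in NP.

### Normal form

Let $\Gamma$ be the alphabet of joint moves of the two automata. A joint move is a pair of transitions reading the same letter, or an $\varepsilon$-transition of one automaton.

In polynomial time we build a context-free grammar $\mathcal G$ for the words over $\Gamma$ that describe accepting paths of both automata when counters are ignored. Let $\psi$ give the counter updates of the pushdown automaton, and $\varphi$ those of the other automaton.

Apply Lemma 5 twice: first to the labelling of the $\mathbb Z$-VASS, and then to the projection from $\Gamma^*$ onto its transitions. The problem becomes separability of
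$$X=\{w\in L(\mathcal G):\psi(w)=0\}\qquad\text{from}\qquad Z=\{w\in\Gamma^*:\varphi(w)=0\}.$$

### Contexts and flows

An *$A$-context* is a derivation tree for $A\Rightarrow^*xAy$ with $x,y\in\Gamma^*$. We describe contexts by a grammar that has left and right copies of all symbols, and spine copies of all nonterminals. Its productions are:

* $B^{\rm l}\to\alpha^{\rm l}$ and $B^{\rm r}\to\alpha^{\rm r}$, for each production $B\to\alpha$ of $\mathcal G$;
* $B^{\rm s}\to\alpha^{\rm l}C^{\rm s}\beta^{\rm r}$, for each way of writing a production as $B\to\alpha C\beta$.

Let $\Delta$ be the set of these productions. It has polynomial size.

A context has a vector $f\in\mathbb N^\Delta$ of production counts. The effects $\varphi(x)$ and $\varphi(y)$ are linear functions $\varphi^{\rm l}(f)$ and $\varphi^{\rm r}(f)$ of this vector. Write $\varphi(f)$ for their sum, and define $\psi(f)$ in the same way.

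A vector in $\mathbb Z^\Delta$ is a *flow* if it produces each nonterminal as often as it consumes it. A set $S\subseteq\Delta$ is *$A$-connected* if every left-hand side in $S$ is reachable from $A^{\rm s}$ using productions of $S$.

By Esparza's theorem [8, Theorem 3.1], a vector $f\in\mathbb N^\Delta$ is the count vector of an $A$-context if and only if it is a flow with $A$-connected support. The same theorem describes the production counts of complete derivation trees of $\mathcal G$, by linear equations and connectivity of the support. For such a tree $T$, we write $\varphi(T)$ and $\psi(T)$ for the effects of its yield.

**Lemma 12.** *$X$ and $Z$ are inseparable if and only if there exist*

* *a derivation tree $T$ of $\mathcal G$,*
* *for each nonterminal $A$, an $A$-connected set $S_A$, which is empty unless $A$ occurs in $T$, and*
* *flows $p_A,q_A,r_A,o_A$ that vanish outside $S_A$, with $p_A,q_A,r_A$ positive on $S_A$,*

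*such that the sums $p,q,r,o$ over all $A$ satisfy*
$$\psi(p)=0,\qquad\varphi^{\rm l}(q)+\varphi^{\rm r}(r)=0,\qquad\psi(T)+\psi(o)=0,\qquad\varphi(T)+\varphi(o)=0.\tag{8}$$

The lemma gives an NP algorithm. Guess the sets $S_A$ and the set of productions used in $T$, and check connectivity. What remains is an integer linear program of polynomial size.

*Proof of sufficiency.* For each $A$ with $S_A\neq\emptyset$, take a basis $f_1,\dots,f_h$ of the lattice of flows that vanish outside $S_A$. For large $M$, the vectors
$$Mv\quad\text{and}\quad Mv\pm f_i\qquad\bigl(v\in\{p_A,q_A,r_A\},\ 1\le i\le h\bigr)$$
are flows that are positive on $S_A$. So they are count vectors of $A$-contexts $C$, with left and right words $x_C$ and $y_C$.

These vectors generate the lattice. Hence $o_A$ is an integer combination of them, with coefficients $\epsilon_C$.

Each of $p_A,q_A,r_A$ is interior to the cone of these vectors, relative to their span. So each is a combination with positive rational coefficients, which we call $\lambda_C$, $\mu_C$ and $\nu_C$ respectively. Scaling $p,q,r$ by a common integer makes all these coefficients integral and preserves (8).

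At one occurrence of $A$ in $T$, insert $N\lambda_C+\epsilon_C$ consecutive copies of each such context $C$. Do this for every $A$. By (8), the yield lies in $X$ for large $N$.

Now change the exponent of each $x_C$ to $N\mu_C+\epsilon_C$, and that of each $y_C$ to $N\nu_C+\epsilon_C$. By (8), the resulting word lies in $Z$. By (1), $X$ and $Z$ are inseparable.

*Proof of necessity.* The language $X$ is an amalgamation language and $Z$ is a VASS language. So Theorem 2 gives a witness $(P,a,b,e)$. We may assume that its loops $x_1,\dots,x_m$ are nonempty. The affine functions $\psi(P(Na+e))$ and $\varphi(P(Nb+e))$ vanish for all $N\geq1$, so
$$\sum_i a_i\psi(x_i)=0,\qquad\sum_i b_i\varphi(x_i)=0,\qquad\psi(P(e))=0,\qquad\varphi(P(e))=0.\tag{9}$$

Each letter of $P(n)$ comes from a position of the word $u_0x_1u_1\cdots x_mu_m$, which we call its *place*. The *state* of a cut in $P(n)$ is the place of the preceding letter, with a special state at the start. A nonempty factor between two cuts of the same state lies within one power $x_i^{n_i}$, and is a conjugate of a power of $x_i$.

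Take derivation trees for $P(Na+e)$, with $N$ ranging over large factorials. Label each inner node by its production and by the states of the cuts before, between and after its children.

By Kruskal's tree theorem, there are factorials $N_0<N_1<\cdots$ such that the tree $T$ for $N_0$ embeds into the trees for all $N_k$. Thus the tree for $N_k$ arises from $T$ by inserting a multiset $\mathcal C_k$ of contexts at nodes of $T$, preserving all states.

The left word and the right word of each such context lie between cuts of the same state. So each is empty or a conjugate of a power of a single $x_i$. Counting letters by their places shows that the contexts in $\mathcal C_k$ contribute $(N_k-N_0)a_i$ copies of $x_i$ in total.

The gcd of the numbers $N_k-N_0$ divides all large factorials, so it divides $N_0$. Choose $\kappa$ and integers $\epsilon_1,\dots,\epsilon_\kappa$ with
$$\sum_{k=1}^{\kappa}\epsilon_k(N_k-N_0)=-N_0,\qquad\text{and put}\quad H=\sum_{k=1}^{\kappa}(N_k-N_0).$$
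Define $p_A,q_A,r_A,o_A$ as weighted sums of the count vectors of the $A$-contexts in $\mathcal C_1,\dots,\mathcal C_\kappa$. A context in $\mathcal C_k$ has the following weights:

* $1$ in $p_A$;
* $b_i/a_i$ in $q_A$ if its left word is nonempty and lies in the power of $x_i$, and $1$ if that word is empty;
* the same in $r_A$, using its right word;
* $\epsilon_k$ in $o_A$.

Let $S_A$ be the support of $p_A$. It is a union of $A$-connected sets, so it is $A$-connected. It is empty unless $A$ occurs in $T$. By (9),
$$\psi(p)=H\sum_i a_i\psi(x_i)=0,\qquad\varphi^{\rm l}(q)+\varphi^{\rm r}(r)=H\sum_i b_i\varphi(x_i)=0,$$
$$\varphi(T)+\varphi(o)=\varphi(P(N_0a+e))-N_0\sum_i a_i\varphi(x_i)=\varphi(P(e))=0 .$$
The last computation also holds for $\psi$. Clearing the denominators of $q$ and $r$ by a common factor gives (8). This proves Lemma 12 and Theorem 4. ∎

## 8. Concluding remarks

Theorem 2 cannot hold for two context-free languages, because the algorithm of Section 6 would then decide an undecidable problem.

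Our proof gives no complexity upper bound for Theorem 1. The problem is Ackermann-hard, since it contains VASS emptiness (see [11]). We leave open whether the context-free case can be solved in Ackermannian time.
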